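\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ymn}{\mathrm Y(\gl_{m|n})}
\newcommand{\YN}{\mathrm Y(\gl_N)}
\newcommand{\D}{\mathfrak D}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathfrak T}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Kernels and spectra of the quantum Berezinian for super Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

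\begin{abstract}
We prove that on every finite-dimensional irreducible $\Ymn$-module each eigenvalue of the quantum Berezinian has the form predicted by the Bethe ansatz, and is a ratio of two difference operators whose kernels are, up to common factors, spaces of polynomials of dimensions $m$ and $n$.

For XXX spin chains with arbitrary polynomial representations at the sites, homogeneous or with inhomogeneities distinct modulo $\Z$, we give a bijection between singular eigenvectors and an explicit set of spaces of polynomials. For general irreducible modules there is no such bijection: if $m\ge3$, joint eigenspaces can have arbitrarily large dimension. This disproves the perfect integrability conjecture for Yangians.
\end{abstract}
\maketitle

\section{Introduction}
The quantum Berezinian $\D$ of the super Yangian $\Ymn$ is the generating function of the transfer matrices of periodic XXX spin chains \cite{Naz,MR}. Its eigenvalues are the opers of the model. One wants to know which opers occur in a given module, and how many eigenvectors each of them has.

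Lu and Mukhin \cite[Theorem 5.12]{LM} wrote $\D$ as $\D_1\D_2^{-1}$, where $\D_1,\D_2$ are difference operators of orders $m,n$ whose coefficients are ratios of transfer matrices. They left open the description of the kernels of $\D_1$ and $\D_2$. Moreover, their formula divides by the transfer matrix of the $m\times n$ rectangle, which vanishes on all atypical components of polynomial modules.

Several related results are known. On a Bethe vector, $\D$ factorizes into first order operators; this was Conjecture 5.15 of \cite{LM} and was proved in \cite{Lu23}. A solution of the Bethe equations gives a superspace of rational functions \cite{HLM}, extending \cite{MV}. The authors of \cite{HLM} expected such spaces to parameterize all eigenvectors, and noted that this was not established even for $n=0$. For $n=0$, the kernels are described in \cite{MTV07}. A bijection with eigenvectors is known for tensor products of vector representations \cite{MTV14,CLV} and for $\gl_{1|1}$ \cite{LM11}. For twisted boundary conditions see \cite{RV,IMR}, and \cite{FH,Zh} in the quantum affine case. Lu \cite[Conjecture 1.1]{Lu20} conjectured that the singular vectors of every irreducible module form the regular representation of a Frobenius algebra. In particular, the oper would always determine the eigenvector.

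\medskip

Our main result, Theorem \ref{thm main}, holds for every finite-dimensional irreducible module, polynomial or not, and for every eigenvalue. It describes the kernels of $\D_1$ and $\D_2$ by two spaces of polynomials and shows that the eigenvalue has the Bethe ansatz form. The latter is a converse to \cite[Conjecture 5.15]{LM}. On polynomial modules we obtain the reduced fraction as an operator identity, with coefficients in the Bethe algebra itself and with rational kernels, see Theorem \ref{thm ratio}.

We then determine which spaces occur. For tensor products of arbitrary polynomial evaluation modules, homogeneous or with parameters distinct modulo $\Z$, we prove the expected bijection and Lu's conjecture, see Theorem \ref{thm chain}. For an arbitrary irreducible polynomial module, the Wronskians of an eigenvalue satisfy divisibility conditions, and every space satisfying them exactly occurs with a one-dimensional eigenspace, see Theorem \ref{thm irr}.

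The natural remaining statement is multiplicity one for all irreducible modules. It is false: for $m\ge3$ we construct eigenspaces of every dimension, see Theorem \ref{thm counter}. Thus Lu's conjecture holds for $\YN$ only when $N\le2$. We do not decide it for polynomial modules of $\gl_{2|1}$, $\gl_{1|2}$ and $\gl_{2|2}$. We also do not determine which non-exact spaces occur in a general irreducible module.

\medskip

The main outside input is the theorem of \cite{MTV14} on vector representations. The passage to the even case follows the idea of \cite{LM,CLV}, the use of Schubert calculus follows \cite{MTV09}, and the closure argument for kernels is in the spirit of \cite{MTV07}. The new step is to add many vector representations at variable points. The multiplicity space then becomes a Cohen--Macaulay sheaf whose support can be computed locally. The counterexample is modelled on the non-real modules of \cite{Lec,LaM}, and was suggested by an analogy with the sheaves on Steinberg varieties in \cite{BR}.

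Section \ref{sec yangian} fixes notation. Section \ref{sec spaces} relates eigenvalues to spaces of polynomials, and Section \ref{sec spectra} computes spectra. Section \ref{sec counter} contains the counterexample. The rational form of $\D$ is treated in Section \ref{sec ratio}, which depends only on Sections \ref{sec yangian} and \ref{sec spaces}.

\section{Super Yangian $\Ymn$}\label{sec yangian}
\subsection{Polynomial modules}\label{sec poly}
We work over $\C$ with the conventions of \cite{LM}, and ignore the overall parity of modules. Put $s_i=1$ for $i\le m$ and $s_i=-1$ for $i>m$. The algebra $\Ymn$ is generated by the coefficients of the entries $t_{ij}(u)$ of a matrix $T(u)$. We write $L(\zeta)$ for the irreducible module of highest $\ell$-weight $\zeta=(\zeta_i(u))$. The Grothendieck ring of finite-dimensional modules is commutative \cite[Corollary 2.9]{LM}.

A $\gl_{m|n}$-module gives an evaluation module at $z\in\C$ through $t_{ij}(u)\mapsto\delta_{ij}+s_ie_{ij}/(u-z)$. For a hook partition $\la$, that is, one with $\la_{m+1}\le n$, let $L_z(\la)$ be the evaluation module of highest weight
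\[
\la^\natural=\big(\la_1,\dots,\la_m,\max(\la_1'-m,0),\dots,\max(\la_n'-m,0)\big).
\]
Its highest $\ell$-weight is $\zeta_i=1+s_i\la^\natural_i/(u-z)$. Put $V=\C^{m|n}$, $V_z=L_z((1))$, and $V_w=V_{w_1}\otimes\dots\otimes V_{w_k}$ for $w\in\C^k$. We call $w$ \emph{generic} if its coordinates are distinct modulo $\Z$.

A \emph{polynomial module} is a subquotient $E$ of some $V_w$. It is completely reducible over $\gl_{m|n}$. We denote by $E[\nu]$ its space of singular vectors of weight $\nu^\natural$.

In a skew module $L_z(\la/\mu)$, give a box of content $c$ the \emph{label} $z-c$. Nonzero skew modules are irreducible, and their $q$-characters are sums over semistandard tableaux \cite[Theorems 3.4, 4.9]{LM}. Consider a tensor product of rows whose labels fill an interval $a,a+1,\dots,b$ once. Splitting the tableau sum according to the inequalities between adjacent entries shows that its class is the sum of all ribbons with these labels in which each given row lies inside a row. The same holds for columns. In particular, a ribbon occurs in the product of its rows and in the product of its columns. For $n=0$ it has the same highest $\ell$-weight as the latter.

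\subsection{Quantum Berezinian}
Let $(\tau f)(u)=f(u-1)$. By \cite{MR},
\[
\D=\mathrm{Ber}(1-T(u)\tau)=\sum_{k\ge0}(-1)^k\T^k(u)\tau^k,\qquad
\T^k(u)=\mathrm{str}\,\mathbb A_kT_1(u)\cdots T_k(u-k+1),
\]
where $\mathbb A_k$ is the antisymmetrizer. The variable $q$ of \cite{LM} is restored by $\tau\mapsto q\tau$. The coefficients of the $\T^k(u)$ generate the Bethe subalgebra $\B$, which is commutative and commutes with $\gl_{m|n}$.

An \emph{eigenvalue} is the image of $\D$ under a character of $\B$ occurring in a module. The set of eigenvalues depends only on the composition factors. Following \cite{Lu20}, we call a $\B$-module \emph{perfectly integrable} if it is the regular representation of a Frobenius quotient of $\B$. Its eigenspaces are then one-dimensional.

Suppose that $\B$ acts $\C[z]$-linearly on a free $\C[z_1,\dots,z_r]$-module $\mc N$ of finite rank. Let $S$ be the spectrum of the algebra of operators generated by $\B$ and $\C[z]$. The map $S\to\C^r$ is finite, and its fiber over $z$ is the set of eigenvalues at $z$. The module $\mc N$ is Cohen--Macaulay of dimension $r$. Hence it has no embedded components, and every component of $S$ maps onto $\C^r$. So the points over a Zariski dense set are Zariski dense in $S$, and the points over the complement of countably many hypersurfaces are dense in the classical topology. We refer to this as \emph{continuity}.

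\subsection{Drinfeld functor}\label{sec drinfeld}
Let $M$ be a finite-dimensional module over the degenerate affine Hecke algebra $\mc H_l$, with polynomial generators $x_1,\dots,x_l$. The $\Ymn$-module $\mc D_l(M)$ is the quotient of $M\otimes V^{\otimes l}$ by the images of the $\sigma_i+1$, and $T(u)$ acts as on $V_{x_1}\otimes\dots\otimes V_{x_l}$.

We use the following facts from \cite[Section 4]{LM}. The functor $\mc D_l$ is exact, takes induction to tensor product, and takes irreducible modules to irreducible modules or zero. The module $L_z(\la)$ comes from the same $M$ for all $m,n$. For a hook partition $\nu$, Schur--Sergeev duality identifies $\mc D_l(M)[\nu]$ with a space $M_\nu$ independent of $m,n$.

\begin{lemma}\label{lem indep}
The action of $\D\,(1-\tau)^{n-m}$ on $M_\nu$ does not depend on $m,n$.
\end{lemma}
\begin{proof}
After supertransposing the auxiliary spaces, $\T^k(u)$ is a combination of partial supertraces of permutations, with coefficients in $\C[x][[u^{-1}]]$ independent of $m,n$. Such a supertrace is a permutation of $V^{\otimes l}$ times a power of $m-n$. Thus $\D$ acts as $\Theta(m-n)$, where the coefficients of the series $\Theta(d)$ lie in $\C[d,x]\otimes\C[\mathfrak S_l]$.

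For $n=0$, $\D$ is a column determinant. On $(\C^N)^{\otimes l}\subset(\C^{N+1})^{\otimes l}$ the series $t_{i,N+1}(u)$ acts as $\delta_{i,N+1}$. Expanding along the last column gives $\Theta(N+1)=\Theta(N)(1-\tau)$ for all $N\ge l$. By polynomiality this holds for all $d$.
\end{proof}

Every irreducible polynomial module and every tensor product of modules $L_z(\la)$ has the form $\mc D_l(M)$. So the action of $\B$ on $E[\nu]$ can be computed in the corresponding $\YN$-module, for any $N\ge\nu_1'$. In Sections \ref{sec spaces}--\ref{sec counter} we work with $\YN$ unless stated otherwise.

\section{Spaces of polynomials}\label{sec spaces}
\subsection{Wronskians and Schubert cells}
Put $\Wr(f_1,\dots,f_j)(u)=\det(f_a(u-b))_{a,b=1}^j$. For a space of polynomials $X$ with basis $f_1,\dots,f_N$, let $\Wr(X)$ be the Wronskian of the basis, made monic. The difference operator of order $N$ with constant term $1$ and kernel $X$ is
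\begin{equation}\label{eq DX}
\D_Xf=\Wr(f,f_1,\dots,f_N)(u+1)\big/\Wr(f_1,\dots,f_N)(u).
\end{equation}
Its coefficient of $\tau^N$ is $(-1)^N\Wr(X)(u+1)/\Wr(X)(u)$.

Let $\Om_\nu$ be the set of spaces with a basis of degrees $\nu_i+N-i$. We normalize $f_i$ to be monic and to contain no other monomial of one of these degrees. Then $\Om_\nu$ is an affine space of dimension $|\nu|$, and $\deg\Wr(X)=|\nu|$. The $\nu_N$ lowest coefficients of each $f_i$ are free. We put $v(u)=(f_1(u),\dots,f_N(u))^t$.

The \emph{exponent} of $f\ne0$ at $z$ is the least $e\ge0$ with $f(z-1-e)\neq0$. Let $\Om_\la(z)$ be the Schubert cell of spaces with exponents $e_i=\la_i+N-i$ at $z$. Equivalently, for a fixed $d>e_1$, the matrix $(v(z-1),\dots,v(z-d))$ lies in the variety $\mc M_\la$ of matrices whose row echelon form has pivots in the columns $e_i+1$. This variety is smooth and irreducible of codimension $|\la|$, and is closed in the locus where the pivot minor is nonzero. The closure of the cell is given by
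\begin{equation}\label{eq rank}
\operatorname{rk}\big(v(z-1),\dots,v(z-e_i)\big)\le N-i,\qquad i=1,\dots,N.
\end{equation}
Under these conditions, the corank of the matrix $(f_a(z-c-b))_{a,b=1}^N$ is at least the number of boxes of $\la$ of content $c$. Hence
\begin{equation}\label{eq div}
X\in\overline{\Om_\la(z)}\ \Longrightarrow\ \pi_\la(u-z)\mid\Wr(X),\qquad\text{where}\quad \pi_\la(u)=\prod_{(i,j)\in\la}(u+j-i).
\end{equation}

\subsection{Exponents of eigenvalues}
\begin{theorem}[{\cite[Lemma 6.2, Theorem 6.3]{MTV14}}]\label{thm MTV}
Let $|\nu|=l$. The coefficients of $\D_X$, expanded at $u=\infty$, generate $\C[\Om_\nu]$. There is an algebra homomorphism $\C[\Om_\nu]\to\mathrm{End}(V^{\otimes l}[\nu])\otimes\C[z_1,\dots,z_l]$ sending $\D_X$ to the action of $\D$ on $V_z[\nu]$.
\end{theorem}

In \cite{MTV14} this is stated on a subspace of $\mathfrak S_l$-invariants, which spans the whole space over $\C(z)$.

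Thus $E[\nu]$ is a $\C[\Om_\nu]$-module for every polynomial module $E$. Each eigenvalue is $\D_X$ for a unique $X\in\Om_\nu$, and we also call $X$ an eigenvalue. For $\Ymn$ the corresponding eigenvalue is $\D_X(1-\tau)^{m-n-N}$.

The quantum determinant $\T^N(u)$ acts on $L_z(\la)$ by
\begin{equation}\label{eq qdet}
\prod_{i=1}^N\frac{u-z+\la_i-i+1}{u-z-i+1}=\frac{\pi_\la(u-z+1)}{\pi_\la(u-z)}.
\end{equation}
So every eigenvalue on $\bigotimes_sL_{z_s}(\la^{(s)})$ satisfies $\Wr(X)=\prod_s\pi_{\la^{(s)}}(u-z_s)$.

\begin{lemma}[cf.\ \cite{MTV07}]\label{lem exp}
Let $X$ be an eigenvalue on $L_z(\la)^{\otimes r}\otimes E$, where $r\ge1$ and $E$ is a subquotient of $V_w$. Then $X\in\overline{\Om_\la(z)}$. If no $w_b$ lies in $z+\Z$, then $X\in\Om_\la(z)$.
\end{lemma}
\begin{proof}
The first claim follows from the second by continuity in $w$.

Multiply the equation $\D_Xf=0$ by $\prod_{j=0}^{N-1}(u-z-j)^r$ to get $\sum_kc_k(u)f(u-k)=0$. On $z+\Z$ the only pole of $T(u)$ is at $z$, and it has order at most $r$. So $c_k$ is regular on $z+\Z$ and vanishes at $z+j$ for $k\le j\le N-1$.

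Hence at $u=z+N-1-e$, with $e\ge0$, the equation involves only $f(z-1),\dots,f(z-1-e)$. By \eqref{eq qdet}, the coefficient of $f(z-1-e)$ is a nonzero multiple of $\prod_i(e_i-e)^r$. So every exponent of $X$ is one of the $e_i$. Since $X$ has $N$ distinct exponents, all of them occur.
\end{proof}

\subsection{Stabilization}
For $t\in\C^D$ put $p(u)=\prod_c(u-t_c+1)$, and let $w(t)\in\C^{ND}$ have coordinates $t_c+b$, $0\le b<N$. Multiplication by $p$ embeds $\Om_\nu$ in $\Om_{\hat\nu}$, where $\hat\nu=\nu+(D^N)$. We say that a statement holds for \emph{general} $t$ if it holds outside countably many hypersurfaces.

\begin{lemma}\label{lem stab}
Let $E$ be a polynomial module, $X\in\Om_\nu$, and $t$ general. The generalized eigenspace of $pX$ in $(E\otimes V_{w(t)})[\hat\nu]$ is isomorphic, as a $\C[\Om_{\hat\nu}]$-module, to that of $X$ in $E[\nu]$.
\end{lemma}
\begin{proof}
By Section \ref{sec poly}, $V_{w(t)}$ has $\bigotimes_cL_{t_c}((1^N))$ as a composition factor. On this one-dimensional module $T(u)=p(u)/p(u-1)$, so tensoring with it replaces $\D$ by $p\D p^{-1}$. It remains to show that the other composition factors do not contribute the eigenvalue $pX$.

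Each of them occurs in a product of vector representations with some $L_{t_c+b}((2))$, $1\le b<N$. By Lemma \ref{lem exp}, a nonzero element of $pX$ would vanish at the $N+1$ points $t_c+b-1,\dots,t_c+b-N-1$. Only one of these is a root of $p$, so a nonzero element of $X$ would vanish at the other $N$. This is impossible for general $t$. Indeed, for distinct $a_j$ the polynomial $\det f_i(u+a_j)$ is nonzero: its leading term is that of the differential Wronskian times a nonzero multiple of the Vandermonde determinant.
\end{proof}

\section{Spectra of transfer matrices}\label{sec spectra}
\subsection{A smoothness criterion}
Fix partitions $\la^{(1)},\dots,\la^{(r)}$ with at most $N$ parts and of total size $l$. Put $E(z)=\bigotimes_sL_{z_s}(\la^{(s)})$ and $\Pi(u)=\prod_s\pi_{\la^{(s)}}(u-z_s)$. We call $\nu$ \emph{large} if $\nu_N$ is sufficiently large in terms of these data, and put $k=|\nu|-l$.

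For large $\nu$, let $\mc Y\subset\Om_\nu\times\C^r$ be the closure of the set of pairs $(X,z)$ with $z$ generic and $X\in\bigcap_s\Om_{\la^{(s)}}(z_s)$. By interpolation, the values of the $f_i$ at the points $z_s-1,\dots,z_s-d$ are independent coordinates on $\Om_\nu$ whenever these points are distinct. So $\mc Y$ is irreducible of dimension $r+k$, and its fiber over a generic $z$ is given by the conditions \eqref{eq rank}. Let
\[
\widetilde{\mc Y}=\Big\{(X,z,w)\in\mc Y\times\C^k\ :\ \Wr(X)=\Pi(u)\prod_b(u-w_b)\Big\}.
\]
By \eqref{eq div}, the projection $\widetilde{\mc Y}\to\mc Y$ is finite and surjective, its fibers are $\mathfrak S_k$-orbits, and it is \'etale where the $w_b$ are distinct.

With $z,w$ as variables, $\mc N=(E(z)\otimes V_w)[\nu]$ is a coherent sheaf on $\Om_\nu\times\C^{r+k}$.

\begin{proposition}\label{prop line}
The support of $\mc N$ is $\widetilde{\mc Y}$. If $(X,z)$ is a smooth point of $\mc Y$ and the $w_b$ are distinct, then $\mc N$ is a line bundle on $\widetilde{\mc Y}$ near $(X,z,w)$.
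\end{proposition}
\begin{proof}
By Lemma \ref{lem exp} and continuity, the support lies in $\widetilde{\mc Y}$. It is nonempty by the Pieri rule, so it has dimension $r+k$ and projects onto $\mc Y$. It is $\mathfrak S_k$-stable because the Grothendieck ring is commutative. So it equals $\widetilde{\mc Y}$.

For generic $(z,w)$, consider in a Grassmannian of polynomials of bounded degree the intersection
\[
\overline{\Om_\nu}\cap\bigcap_s\overline{\Om_{\la^{(s)}}(z_s)}\cap\bigcap_b\overline{\Om_{(1)}(w_b)}.
\]
By \eqref{eq div} and the degree of the Wronskian, each of its points lies in all the open cells. The divisor $\overline{\Om_{(1)}(w_b)}$ has equation $\Wr(X)(w_b)=0$. Hence the intersection is, as a scheme, a fiber of the finite map from $\mc Y$ to the space of pairs $(z,\Wr(X)/\Pi)$. By generic smoothness it is transversal for general $(z,w)$.

By Schubert calculus, the number of its points is the multiplicity of $\nu$ in $\bigotimes_sL(\la^{(s)})\otimes V^{\otimes k}$. This is the rank of $\mc N$ over $\C[z,w]$. Every point is an eigenvalue, so all generalized eigenspaces are one-dimensional for general $(z,w)$.

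Thus $\mc N$ has length one at the generic points of $\widetilde{\mc Y}$. Having no embedded components, it is a module over the reduced variety $\widetilde{\mc Y}$. A maximal Cohen--Macaulay module over a regular local ring is free, which gives the last claim.
\end{proof}

\begin{corollary}\label{cor crit}
Let $|\nu|=l$ and $X\in\Om_\nu$, let $D$ be large and $t$ general, and form $\mc Y$ for $\hat\nu$. If $(pX,z)$ is a smooth point of $\mc Y$, then $X$ is an eigenvalue on $E(z)[\nu]$, and its generalized eigenspace is perfectly integrable.
\end{corollary}
\begin{proof}
The polynomial $\Wr(pX)=\Wr(X)\prod_b(u-w_b(t))$ is divisible by $\Pi$. So $\Wr(X)=\Pi$ and $(pX,z,w(t))\in\widetilde{\mc Y}$. By Proposition \ref{prop line} and Lemma \ref{lem stab}, the generalized eigenspace is the quotient of a regular local ring of dimension $r+k$ by the $r+k$ equations fixing $z$ and $w$. This finite-dimensional algebra is a complete intersection, hence Frobenius.
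\end{proof}

\subsection{Application: spin chains}
\begin{theorem}\label{thm chain}
Let $E=\bigotimes_sL_{z_s}(\la^{(s)})^{\otimes r_s}$ be a $\Ymn$-module, where the $\la^{(s)}$ are hook partitions and the $z_s$ are distinct modulo $\Z$. Let $\nu$ be a hook partition of $l=\sum_sr_s|\la^{(s)}|$, and let $N\ge l$. Then $E[\nu]$ is perfectly integrable. Its eigenvalues are exactly the operators $\D_X(1-\tau)^{m-n-N}$, where $X\in\Om_\nu$ and, for every $s$, the matrix
\begin{equation}\label{eq jet}
\big(v(z_s+\e-1),\dots,v(z_s+\e-d)\big)
\end{equation}
is a point of $\mc M_{\la^{(s)}}$ with values in $\C[\e]/(\e^{r_s})$.
\end{theorem}

If all $r_s=1$, the eigenlines therefore correspond to the points of $\Om_\nu\cap\bigcap_s\Om_{\la^{(s)}}(z_s)$. The case of a single $s$ is the homogeneous chain.

\begin{proof}
By Lemma \ref{lem indep} we may work with $\YN$. Give the factors independent parameters $z_{s,1},\dots,z_{s,r_s}$, and put $a_s(u)=\prod_j(u-z_{s,j})$. Restrict to the open set of parameters where the polynomials $a_s(u+b)$, $1\le b\le d$, are pairwise coprime.

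For large $\hat\nu$, let $Y$ be the scheme of pairs $(X,z)$ such that, for each $s$, the matrix $(v(u-1),\dots,v(u-d))$ modulo $a_s(u)$ is a point of $\mc M_{\la^{(s)}}$. The entries of these matrices are independent coordinates by the Chinese remainder theorem, and $\mc M_{\la^{(s)}}$ is smooth. By the infinitesimal lifting criterion, $Y$ is smooth over the parameter space. Over generic parameters it is the set used to define $\mc Y$. It is also closed in the locus where the pivot minors are invertible. Hence, over our open set, $Y$ is the part of $\mc Y$ where these minors are invertible.

Multiplication by $p$ rescales the columns of \eqref{eq jet} by units. If $X$ satisfies the conditions of the theorem, then $(pX,z)\in Y$ and Corollary \ref{cor crit} applies. Conversely, let $X$ be an eigenvalue. Then $(pX,z)\in\mc Y$ by Lemma \ref{lem stab} and Proposition \ref{prop line}, and the pivot minors are invertible by Lemma \ref{lem exp}. So $(pX,z)\in Y$.
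\end{proof}

\subsection{Application: irreducible modules}
We call $L_z((1^j))$ the column of height $j$ at $z$. An irreducible polynomial $\YN$-module $L$ has the same highest $\ell$-weight as a product of columns $E(z)=\bigotimes_sL_{z_s}((1^{k_s}))$, which is unique up to order. Put
\[
T_j(u)=\prod_s\ \prod_{0\le b<k_s-N+j}(u-z_s-b),\qquad j=1,\dots,N.
\]
Then $T_j$ divides $T_N=\Pi$, and $\deg T_j$ is the sum of the last $j$ coordinates of the highest $\gl_N$-weight of $L$.

Let $G_j(X)$ be the monic greatest common divisor of the Wronskians of the $j$-dimensional subspaces of $X$. Put $\Lambda=\bigcup_s(z_s+\Z)$. We call $X$ \emph{exact} for $L$ if each $G_j(X)/T_j$ is a polynomial with no roots in $\Lambda$. For $|\nu|=l$ this means $G_j(X)=T_j$ for all $j$.

For a column, \eqref{eq rank} says that $v(z_s-1),\dots,v(z_s-N+k_s-1)$ are linearly dependent. For generic $z$, these conditions are equivalent to
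\begin{equation}\label{eq T}
T_j\mid G_j(X),\qquad j=1,\dots,N.
\end{equation}
By continuity, \eqref{eq T} holds for every eigenvalue on $E(z)\otimes V_w$, and hence on $L\otimes V_w$.

\begin{lemma}\label{lem smooth}
Let $\nu$ be large and $X\in\Om_\nu$ exact. Then $(X,z)\in\mc Y$, and $\mc Y$ is smooth over $\C^r$ at this point.
\end{lemma}
\begin{proof}
Let $Y\supset\mc Y$ be the scheme on which all $j$-fold Wronskians of the $f_i$ are divisible by $T_j$, for all $j$. It has the same points as $\mc Y$ over generic $z$. So it suffices to show that $Y$ is smooth over $\C^r$ at $(X,z)$. We check the lifting criterion.

Let $A$ be a local Artinian $\C$-algebra with a proper ideal $I$, and fix a lift of $z$ to $A$. Put $\mc O_A=\prod_{a\in\Lambda}A[[u-a]]$. Monic polynomials are not zero divisors in this ring. By exactness and Nakayama's lemma, an $A/I$-point of $Y$ over $(X,z)$ gives $f_1,\dots,f_N\in\mc O_{A/I}$ whose $j$-fold Wronskians generate the ideal $(T_j)$ for each $j$. We show by induction on $N$ that any such tuple lifts to $\mc O_A$ with the same property.

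Write $f_i=T_1(u+1)g_i$. The $g_i$ generate the unit ideal and $\Lambda$ is countable. So after a constant linear change of the $f_i$, the element $g_N$ is a unit. Put $h_i=(1-\tau)(g_i/g_N)$ for $i<N$. Subtracting adjacent columns in the determinants shows that
\begin{equation}\label{eq darboux}
\big(j\text{-fold Wronskians of the }f_i\big)=\prod_{b=0}^{j-1}T_1(u-b)\cdot\big((j-1)\text{-fold Wronskians of the }h_i\big)
\end{equation}
as ideals. The product in \eqref{eq darboux} is the contribution to $T_j$ of the columns of height $N$. Thus the $h_i$ have the stated property for $N-1$ and the remaining columns, and they lift by induction. Lift $g_N$ arbitrarily. Since $1-\tau$ is surjective on $I\mc O_A$, the $g_i/g_N$ have lifts compatible with those of the $h_i$. This gives the required lifts of the $f_i$.

Finally, the equations of $Y$ involve only the $f_i$ modulo $\Phi=\prod_{b=1}^NT_N(u+b)$, and $\deg\Phi\le\nu_N$. Take any lift of the given point to $\Om_\nu(A)$. Changing its lowest coefficients by elements of $I$, we can make it agree with the formal lift modulo $\Phi$.
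\end{proof}

\begin{proposition}\label{prop exact}
Let $\nu$ be large and $X\in\Om_\nu$ exact, with $\Wr(X)=T_N\prod_b(u-w_b)$ and the $w_b$ distinct. Near $(X,w)$, the sheaves $(L\otimes V_w)[\nu]$ and $(E(z)\otimes V_w)[\nu]$ on $\Om_\nu\times\C^k$ are isomorphic, and are line bundles on a smooth variety of dimension $k$.
\end{proposition}
\begin{proof}
For $E(z)$ this follows from Lemma \ref{lem smooth} and Proposition \ref{prop line}. The module $L$ occurs once in $E(z)$. Any other composition factor $L'$ has a lower highest $\gl_N$-weight, so its polynomials satisfy $\deg T_j'>\deg T_j$ for some $j$. The roots of $T_j'$ lie in $\Lambda$, because $T_N'=T_N$. So $X$ violates \eqref{eq T} for $L'$, and $L'$ contributes nothing near $(X,w)$.
\end{proof}

\begin{theorem}\label{thm irr}
Let $L$ be an irreducible polynomial $\YN$-module, $|\nu|=\deg T_N$, and $X\in\Om_\nu$.
\begin{enumerate}
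\item If $X$ is an eigenvalue on $L[\nu]$, then $T_j\mid G_j(X)$ for all $j$.
\item If $T_j=G_j(X)$ for all $j$, then $X$ is an eigenvalue on $L[\nu]$, and its generalized eigenspace is perfectly integrable.
\item Every space of polynomials of dimension $N$ satisfies the hypothesis of (2) for exactly one $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \eqref{eq T}. In (2), the space $pX$ is exact. So Lemma \ref{lem smooth} and Corollary \ref{cor crit} give the claim for $E(z)$. Proposition \ref{prop exact} and Lemma \ref{lem stab} transfer it to $L$.

For (3), let $\Lambda$ be the union of the cosets of the roots of $\Wr(X)$, and apply the reduction \eqref{eq darboux} over $\C$ with $G_1(X)$ in place of $T_1$. The columns of height $N$ must be placed at the roots of $G_1(X)$, and the remaining columns are found by induction on $N$.
\end{proof}

By Section \ref{sec drinfeld}, the theorem applies to all irreducible polynomial $\Ymn$-modules through the corresponding $\YN$-modules.

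\begin{eg}
Let $N=2$ and $X=\langle u+1,\,u(u+1)\rangle$. Then $G_1=u$ and $G_2=u(u-1)$, so $X$ is exact for $L_0((1^2))$. It also satisfies \eqref{eq T} for $L_1((2))$, which has no singular vectors of weight $(1,1)$. So the converse of (1) is false.
\end{eg}

\section{Degenerate eigenvalues}\label{sec counter}
\begin{theorem}\label{thm counter}
Let $m\ge3$, $n\ge0$, and $h\ge3$. There are an irreducible polynomial $\Ymn$-module $E$ and a partition $\nu$ such that $\B$ has a joint eigenspace of dimension $h-1$ in $E[\nu]$.
\end{theorem}

By Section \ref{sec drinfeld} it is enough to treat $\mathrm Y(\gl_3)$.

\subsection{The module}
Consider two ribbons.
\begin{itemize}
\item The ribbon $R_1$ has columns of height $2$ at $2$ and $3h+1$, and columns of height $1$ at $4,5,\dots,3h$. One of its rows is $L_{3h+1}((3h-1))$.
\item The ribbon $R_2$ has columns of height $2$ at $3i$ for $1\le i\le h$, and columns of height $1$ at $3i+2$ for $1\le i<h$. Its rows include $L_{3i+3}((3))$ for $1\le i<h$.
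\end{itemize}
Let $L$ be the irreducible module with the highest $\ell$-weight of $R_1\otimes R_2$. Then $l=6h$ and
\[
T_1=1,\qquad T_2=(u-2)(u-3h-1)\prod_{i=1}^h(u-3i),\qquad T_3=(u-2)(u-3h-2)\prod_{a=3}^{3h+1}(u-a)^2.
\]

Take $\nu$ large. We work modulo $\e^2$ and write $g=\bar g+\e g'$. Put $v_j=v(j+\e)$, and let $P_i=(v_{3i-2},v_{3i-1})$ for $1\le i\le h$. The jets $v_{-1},\dots,v_{3h+1}$ are part of a system of affine coordinates on $\Om_\nu$. Choose $X^0\in\Om_\nu$ with
\[
v_{-1}=\mathbf e_2,\qquad v_{3h+1}=\mathbf e_1,\qquad v_{3i}=\mathbf e_3\quad(0\le i\le h),\qquad P_i=\e\,(\mathbf e_1,\mathbf e_2),
\]
where the $\mathbf e_j$ form the standard basis of $\C^3$. Then $\Wr(X^0)$ vanishes at $2,\dots,3h+2$ to the same orders as $T_3$. Write $\Wr(X^0)=T_3\prod_b(u-w_b^0)$.

We can choose $X^0$ so that $w^0$ is generic and has no integer coordinates. Indeed, the values and derivatives of $v$ at up to six further points are free. So vanishing of the Wronskian at another integer is a proper condition. For fixed $a\notin\Z$ and $c\in\Z\setminus\{0\}$, having roots at both $a$ and $a+c$, or a double root at $a$, has codimension two. Letting $a$ vary, we need only avoid countably many proper subvarieties.

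The module $E=L\otimes V_{w^0}$ is irreducible, because its factors have parameters in different cosets of $\Z$. This is \cite[Proposition 8.5]{Zel}, transported by the Drinfeld functor. We show that the eigenspace of $X^0$ in $E[\nu]$ has dimension $h-1$.

\subsection{The support}
Near $X^0$ write
\[
v_{3i}=\rho_i\binom{\eta_i}{1},\qquad P_i=\binom{U_i}{x_i},\qquad \xi_i=\eta_i-\eta_{i-1}.
\]
Here $\rho_i$ is a unit, $\eta_i$ is a column of length $2$, $U_i$ is a $2\times2$ matrix, and $x_i$ is a row. The images of $P_i$ modulo $v_{3i-3}$ and modulo $v_{3i}$ are
\[
C_i^-=U_i-\eta_{i-1}x_i,\qquad C_i^+=U_i-\eta_ix_i=C_i^--\xi_ix_i.
\]
Write $C_i^\pm=(c_i^\pm+\e)B_i^\pm$ with constant matrices $c_i^\pm$ and invertible $B_i^\pm$. Put
\[
\kappa_i=1-\bar x_i(B_i^-)^{-1}\xi_i',\qquad \hat x_i=\kappa_1\cdots\kappa_{i-1}\,\bar x_i(B_i^-)^{-1}.
\]
The entries of $c_i^-,\bar\xi_i,\hat x_i$ vanish at $X^0$ and are part of a local coordinate system. Consider the cone
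\[
\mc C=\Big\{(\sigma_i\beta,\ \theta_i\alpha)_{i=1}^h\ :\ \beta\in\C^2,\ \alpha\in(\C^2)^*,\ \alpha,\beta\ne0,\ \alpha\beta=0,\ \sum_i\sigma_i\theta_i=0\Big\}\subset\C^{4h}.
\]
It is the affine cone over $\mathbb P^1\times Q$ embedded by $\mc O(1,1)$, where $Q\subset\mathbb P^{2h-1}$ is a smooth quadric. So $\dim\mc C=2h$. Define $Z$ near $X^0$ by
\begin{equation}\label{eq Z}
(\bar\xi_i,\hat x_i)_{i=1}^h\in\mc C,\qquad c_i^-=(\kappa_1\cdots\kappa_{i-1})^{-1}\sum_{j\ge i}\bar\xi_j\hat x_j\quad(1\le i\le h).
\end{equation}
Then $Z$ has codimension $6h$ and is locally isomorphic to $\mc C\times\C^{k-2h}$.

\begin{lemma}\label{lem support}
Every eigenvalue $X$ on $(L\otimes V_w)[\nu]$ close to $X^0$ lies in $Z$.
\end{lemma}
\begin{proof}
The columns of $L$ include those of $L_3((2,2))$ and those of $L_{3h+1}((2,2))$. So $L$ occurs in a product of either square with other columns. By Lemma \ref{lem exp}, the triples $\bar v_0,\bar v_1,\bar v_2$ and $\bar v_{3h-2},\bar v_{3h-1},\bar v_{3h}$ have rank one. That is,
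\begin{equation}\label{eq ends}
c_1^-=c_h^+=0.
\end{equation}

The module $L$ also occurs in $R_1\otimes R_2$. Shift the labels of $R_2$ by $\delta$. By continuity, $X$ is a limit of eigenvalues with $\delta\ne0$ and $\delta\to0$. Apply Lemma \ref{lem exp} to them. The long row of $R_1$ gives a nonzero linear form $\phi$ killing $v(0),\dots,v(3h)$. The columns of $R_2$ make each pair $v(3i-2+\delta),v(3i-1+\delta)$ dependent. The rows of $R_2$ make $v(3i-2+\delta),\dots,v(3i+2+\delta)$ coplanar for $1\le i<h$.

Pass to a subsequence along which $\phi$ converges to a nonzero form. Use $\phi$ as one coordinate on $\C^3$, and divide this coordinate by $\delta$; this does not change the ranks. In the limit, $\phi(\bar v_j)=0$ for $0\le j\le3h$, and the vectors $\tilde v_j=(\phi(v_j'),\bar v_j)\in\C\oplus\ker\phi$ satisfy
\begin{equation}\label{eq tilde}
\operatorname{rk}\tilde P_i\le1,\qquad\operatorname{rk}(\tilde P_i,\tilde v_{3i},\tilde P_{i+1})\le2.
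\end{equation}

Let $\alpha$ be the restriction of $\phi$ to $\langle\mathbf e_1,\mathbf e_2\rangle$. It is nonzero because $\phi(\bar v_0)=0$. Let $\beta$ span $\ker\alpha$. Then $\bar\xi_i=\sigma_i\beta$ and $\alpha c_i^\pm=0$. For either sign, the row space of $\tilde P_i$ is spanned by $\alpha B_i^\pm\ne0$, the rows of $c_i^\pm B_i^\pm$, and $\bar x_i$. So the first condition in \eqref{eq tilde} gives
\[
c_i^\pm=\gamma_i^\pm\beta\alpha,\qquad \bar x_i=\theta_i\,\alpha B_i^-
\]
for some scalars $\gamma_i^\pm,\theta_i$. Modulo $\tilde v_{3i}$, the images of $\tilde P_i$ and $\tilde P_{i+1}$ are spanned by $(1,\gamma_i^+\beta)$ and $(1,\gamma_{i+1}^-\beta)$. So the second condition gives $\gamma_i^+=\gamma_{i+1}^-$.

Finally, expand $C_i^-=C_i^++\xi_ix_i$. The $\e$-term gives $\alpha B_i^+=\kappa_i\,\alpha B_i^-$. The constant term then gives
\begin{equation}\label{eq step}
\gamma_i^-=\kappa_i\gamma_i^++\sigma_i\theta_i.
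\end{equation}
Solving this recursion with the end conditions \eqref{eq ends} gives \eqref{eq Z}.
\end{proof}

\begin{lemma}\label{lem Zexact}
A general point of $Z$ near $X^0$ is exact for $L$.
\end{lemma}
\begin{proof}
Reversing the last computation shows that on $Z$ we have \eqref{eq ends}, \eqref{eq step}, and $c_i^+=c_{i+1}^-=\gamma_i^+\beta\alpha$. These matrices are nilpotent.

For $3\le a\le3h+1$, the determinant of $v_{a-3},v_{a-2},v_{a-1}$ is therefore a multiple of some $\det(c_i^\pm+\e)=\e^2$. For $a=2$ and $a=3h+2$ it vanishes at $\e=0$ by \eqref{eq ends}. So $T_3\mid\Wr(X)$. Near $X^0$ the quotient has no integer roots.

At a general point of $Z$, the numbers $\theta_i$, the numbers $\gamma_i^+$ with $i<h$, and all entries of the $\alpha B_i^\pm$ are nonzero. Then no $\bar v_j$ vanishes. Also $\bar v_j\wedge\bar v_{j+1}\ne0$ for $j=3i-1$ and $j=3i$ with $1\le i<h$. The same holds for $j<0$ and $j\ge3h$, since these pairs belong to triples with nonzero determinant.

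The remaining wedge products vanish at $\e=0$, and we must show that the order is one. For $j=0$ and $j=3h-1$ this follows from the simple roots $2$ and $3h+2$ of the Wronskian. For $j=3i-2$, choose a row $\alpha_1$ with $\alpha_1\beta=1$. When $x_i'=0$, the rows $\alpha_1C_i^-$ and $x_i$ have determinant $\e\,\theta_i\det\binom{\alpha_1}{\alpha}\det B_i^-\neq0$. So the order is one at a general point. These orders agree with $T_1$ and $T_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm counter}}
Let $\mc N=(L\otimes V_w)[\nu]$, with $w$ variable. Since the $w_b^0$ are distinct, near $(X^0,w^0)$ they are analytic functions on $Z$. We regard $Z$ as a germ in $\Om_\nu\times\C^k$. By Lemmas \ref{lem support} and \ref{lem Zexact} and Proposition \ref{prop exact}, $\mc N$ is supported on $Z$ and is generically a line bundle on it. As $\mc N$ is Cohen--Macaulay, it is an $\mc O_Z$-module of rank one, locally free on the smooth locus of $Z$.

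The anti-automorphism $t_{ij}(u)\mapsto t_{ji}(u)$ fixes the principal quantum minors \cite[Section 1.6]{Mol}, and hence fixes $\B$ pointwise. An irreducible module has a unique contravariant bilinear form up to scalar, and it is nondegenerate. The contravariant forms on $L\otimes V_w$ are the solutions of a linear system depending polynomially on $w$. The solution space is one-dimensional at $w^0$ and at general $w$. So near $w^0$ there is a nondegenerate form depending regularly on $w$. It stays nondegenerate on the singular weight spaces.

This has two consequences. First, the eigenspace of $X^0$ is dual to the fiber of $\mc N$ at $(X^0,w^0)$. So its dimension is the minimal number of generators of $\mc N$ there. Second, by duality for the finite map $Z\to\C^k$,
\[
\mc N\cong\mathrm{Hom}_{\mc O_{\C^k}}(\mc N,\mc O_{\C^k})\cong\mathrm{Hom}_{\mc O_Z}(\mc N,\omega_Z).
\]
Hence on the smooth locus $\mc N$ is a square root of the canonical bundle.

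Restrict $\mc N$ to the slice $\mc C\times\{0\}$. The result is Cohen--Macaulay and has the same number of generators. Off the vertex it is a square root of the canonical bundle of $\mc C\setminus\{0\}$. That bundle is the pullback of $\mc O(-2,2-2h)$, and equally of $\mc O(2h-4,0)$, since $\mc O(1,1)$ pulls back trivially.

The link of the vertex is a circle bundle over the simply connected variety $\mathbb P^1\times Q$, of degree $\pm1$ on $\mathbb P^1$. So it is simply connected, and the square root is unique: it is the pullback of $\mc O(h-2,0)$. A coherent sheaf of depth at least two at the vertex is determined by its restriction to the punctured cone. Our sheaf therefore corresponds to the graded module
\[
\bigoplus_{j\ge0}H^0\big(\mathbb P^1,\mc O(h-2+j)\big)\otimes H^0\big(Q,\mc O(j)\big).
\]
This module is generated by its component of degree zero, which has dimension $h-1$.\qed

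\begin{rem}
Lu's conjecture is true for $\mathrm Y(\gl_2)$. Up to a one-dimensional twist, an irreducible module is a quotient of a suitably ordered $V_w$, and each $V_w[\nu]$ is cyclic over $\B$ by \cite[Section 3.2, Corollary 6.4]{MTV14}. The contravariant form then makes the image of $\B$ Frobenius, as in \cite{Lu20}. So the bound $m\ge3$ is sharp for $n=0$.

The isomorphism $\Ymn\cong\mathrm Y(\gl_{n|m})$ identifies the Bethe subalgebras, see \cite[Section 4.2]{Lu23}. So Theorem \ref{thm counter} also holds for $n\ge3$ and any $m$.
\end{rem}

\section{Rational form of quantum Berezinian}\label{sec ratio}
We return to $\Ymn$. Given a hook partition $\nu$, take $N\ge\max(|\nu|,m)$ and put $K=N-m+n$. Let $\mc P$ be the space of polynomials of degree less than $K$, so that $\D_{\mc P}=(1-\tau)^K$. By Lemma \ref{lem indep} and Theorem \ref{thm MTV}, the algebra $\C[\Om_\nu]$ acts on $E[\nu]$ for every polynomial module $E$. Its image is that of $\B$, and $\D$ acts as $\D_X\D_{\mc P}^{-1}$.

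\subsection{Polynomial modules}
Put $a=\#\{i:\nu_i-i\ge n-m\}$ and $b=a-m+n$. Then $0\le a\le m$ and $0\le b\le n$. We have $(a,b)=(m,n)$ exactly when $\nu$ contains the $m\times n$ rectangle $\Xi$.

\begin{theorem}\label{thm ratio}
Let $E$ be a polynomial module and $\B_\nu$ the image of $\B$ in $\mathrm{End}(E[\nu])$. On $E[\nu]$ we have $\D=\D_1\D_2^{-1}$, where $\D_1,\D_2\in\B_\nu[[u^{-1}]][\tau]$ have constant term $1$ and orders $a,b$. There are $y,\varphi_1,\dots,\varphi_a,\psi_1,\dots,\psi_b\in\B_\nu[u]$, with $y$ monic, such that
\[
\D_1(\varphi_i/y)=0,\qquad \D_2(\psi_j/y)=0.
\]
At every eigenvalue the $a+b$ polynomials $\varphi_i,\psi_j$ are linearly independent.
\end{theorem}
\begin{proof}
For $X\in\Om_\nu$, the space $X'=X\cap\mc P$ is spanned by $f_{a+1},\dots,f_N$. Put $\D_1=\D_X\D_{X'}^{-1}$, $\D_2=\D_{\mc P}\D_{X'}^{-1}$, and $y=\Wr(X')$. These are series in $\tau$ and $u^{-1}$ with coefficients in $\C[\Om_\nu]$.

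Since $X'$ lies in both $X$ and $\mc P$, the series $\D_1,\D_2$ are difference operators of orders $a,b$, with kernels $\D_{X'}X$ and $\D_{X'}\mc P$. Let $\varphi_i=y\,\D_{X'}f_i$ for $i\le a$. Let the $\psi_j$ be the functions $y\,\D_{X'}u^e$, where $0\le e<K$ and $e$ is not a degree occurring in $X'$. These are polynomials by \eqref{eq DX}. They are independent because $\D_{X'}$ is injective on $(X+\mc P)/X'$.
\end{proof}

\begin{rem}
By \cite[Proposition 2.1]{HLM}, this is the minimal fraction at every eigenvalue. If $\nu\supset\Xi$, it therefore agrees with that of \cite[Theorem 5.12]{LM} wherever the latter is defined. If $\nu\not\supset\Xi$, then $\nu$ is a hook partition for $\gl_{m-1|n-1}$. In that case the denominator $\T_\Xi$ used in \cite{LM} acts by zero, by Lemma \ref{lem indep} and \cite[Corollary 5.4]{LM}.

The superspace $\ker\D_1\oplus\ker\D_2$ is the one attached in \cite{HLM} to solutions of the Bethe equations. Theorem \ref{thm chain} thus gives the correspondence with eigenvectors expected there.
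\end{rem}

\subsection{Arbitrary irreducible modules}
For a difference operator $D$ and a series $\vartheta(u)$, let $D[\vartheta]$ be the result of substituting $\vartheta(u)\tau$ for $\tau$. If $\Gamma(u)=\vartheta(u)\Gamma(u-1)$, then $D[\vartheta]=\Gamma D\Gamma^{-1}$.

\begin{theorem}\label{thm main}
Let $m,n\ge1$, and let $L(\zeta)$ be any finite-dimensional irreducible $\Ymn$-module. For every eigenvalue on $L(\zeta)$ there are nonzero polynomials $y_1,\dots,y_{m+n-1}$, and spaces of polynomials $\mc V,\mc U$ of dimensions $m,n$, with the following properties. Put $y_0=y_{m+n}=1$ and
\[
d_i=1-\zeta_i(u)\,\frac{y_{i-1}(u+s_i)\,y_i(u-s_i)}{y_{i-1}(u)\,y_i(u)}\,\tau,\qquad \D_1=d_1\cdots d_m,\qquad \D_2=d_{m+n}\cdots d_{m+1}.
\]
Then the eigenvalue equals $\D_1\D_2^{-1}$, and
\begin{equation}\label{eq main}
\D_1=y_m^{-1}\,\D_{\mc V}[\zeta_m]\,y_m,\qquad \D_2=y_m^{-1}\,\D_{\mc U}[\zeta_{m+1}]\,y_m.
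\end{equation}
\end{theorem}

Thus the kernels are spanned by $\Gamma_1\mc V/y_m$ and $\Gamma_2\,\mc U/y_m$, where $\Gamma_1(u)=\zeta_m(u)\Gamma_1(u-1)$ and $\Gamma_2(u)=\zeta_{m+1}(u)\Gamma_2(u-1)$.

\begin{proof}
We first prove the statement for $E=\bigotimes_sL_{z_s}(\la^{(s)})$, where $z$ is generic, all $\la^{(s)}$ contain $\Xi$, and $\zeta$ is the product of the highest $\ell$-weights. Let $X\in\Om_\nu$ be an eigenvalue. Then $\nu\supset\Xi$.

For a partition $\mu$, let $\mu\langle i\rangle$ be obtained by deleting the first $\min(i,m)$ rows and then the first $\max(i-m,0)$ columns. For $i\le m$ let $X_i$ be the span of $f_{i+1},\dots,f_N$. Let $X_{m+j}$ be spanned by $X_m$ and the $j$ lowest monomials whose degrees do not occur in $X_m$. Thus
\[
X=X_0\supset X_1\supset\dots\supset X_m\subset\dots\subset X_{m+n}=\mc P.
\]
The polynomial $W_i=\Wr(X_i)$ has degree $|\nu\langle i\rangle|$. Comparing the top coefficients of the operators gives
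\begin{equation}\label{eq factor}
\D_{X_{i-1}}\D_{X_i}^{-1}=\Big(1-\frac{W_{i-1}(u+s_i)\,W_i(u-s_i)}{W_{i-1}(u)\,W_i(u)}\,\tau\Big)^{s_i}.
\end{equation}
The product of these factors is the eigenvalue $\D_X\D_{\mc P}^{-1}$.

By Lemma \ref{lem exp}, $X\in\Om_{\la^{(s)}}(z_s)$. The exponents of a subspace form a subset of the exponents of the space. So a subspace of $X$ of codimension $i\le m$ lies in the closed Schubert variety at $z_s$ of $\la^{(s)}\langle i\rangle$. Likewise, a space containing $X_m$ with codimension $j\le n$ lies in that of $\la^{(s)}\langle m+j\rangle$. Put $\Pi_i=\prod_s\pi_{\la^{(s)}\langle i\rangle}(u-z_s)$. By \eqref{eq div}, the Wronskians of such spaces are divisible by $\Pi_i$ and $\Pi_{m+j}$, respectively. In particular, $W_i=\Pi_iy_i$ with polynomials $y_i$, and $y_0=y_{m+n}=1$.

If $\tilde\mu$ is obtained from $\mu$ by deleting the first row, then $\pi_\mu(u)=\pi_{\tilde\mu}(u-1)\prod_{0\le c<\mu_1}(u+c)$. If it is obtained by deleting the first column, then $\pi_\mu(u)=\pi_{\tilde\mu}(u+1)\prod_{0\le c<\mu_1'}(u-c)$. Hence
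\begin{equation}\label{eq zeta}
\frac{\Pi_{i-1}(u+s_i)\,\Pi_i(u-s_i)}{\Pi_{i-1}(u)\,\Pi_i(u)}=\zeta_i(u).
\end{equation}
So the right side of \eqref{eq factor} is $d_i^{s_i}$.

The kernels of $\D_1$ and $\D_2$ are $\D_{X_m}X$ and $\D_{X_m}\mc P$. By \eqref{eq DX} and the divisibility above, they equal $\Gamma_1\mc V/y_m$ and $\Gamma_2\,\mc U/y_m$ for spaces of polynomials $\mc V,\mc U$, where
\[
\Gamma_1=\Pi_{m-1}(u+1)/\Pi_m(u),\qquad \Gamma_2=\Pi_{m+1}(u+1)/\Pi_m(u).
\]
Together with \eqref{eq zeta}, this gives \eqref{eq main}.

We record the degrees. Write $\nu^\natural=\sum_s(\la^{(s)})^\natural-\sum_il_i\alpha_i$ in terms of simple roots, and put $l_0=l_{m+n}=0$. Then $\deg y_i=l_i$. The degrees in $\mc V$ are at most $l_{m-1}+\nu_1-\nu_m+m$, and those in $\mc U$ are at most $l_{m+1}+\nu_1'-\nu_n'+n$.

\smallskip

Now let $L(\zeta)$ be arbitrary. Multiplying $T(u)$ by a scalar series $\vartheta$ replaces $\D$ by $\D[\vartheta]$ and $\zeta_i$ by $\vartheta\zeta_i$, so it does not affect the claim. By the classification of finite-dimensional modules (\cite{Z96}, see \cite[Theorem 2.6]{LM}), we may therefore assume that $\zeta$ is a nonempty product of highest $\ell$-weights of evaluation modules with highest weights
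\[
\e_1+\dots+\e_i\ \ (i<m),\qquad -(\e_{i+1}+\dots+\e_{m+n})\ \ (i>m),\qquad c\,(\e_1+\dots+\e_m)\ \ (c\in\C).
\]
Here the $\e_i$ are the standard weights. Then $L(\zeta)$ is a subquotient of a tensor product of evaluation Kac modules with these highest weights.

Deform this product. Let the evaluation parameters $z_s$ vary, and add to the $s$-th highest weight
\[
c_s'(\e_1+\dots+\e_m)+c_s''(\e_{m+1}+\dots+\e_{m+n}),
\]
taking $0$ as the initial weight for factors of the third kind. We obtain modules on a fixed vector space, depending polynomially on $(c,z)$. Let $S$ be their variety of eigenvalues. When the $c_s',c_s''$ are large integers, the Kac modules are typical, hence irreducible \cite{Kac}, and equal $L_{z_s}(\la^{(s)})$ with $\la^{(s)}\supset\Xi$. So by the first part and continuity, the claim holds on a Zariski dense subset of $S$.

On this subset the numbers $l_i$, $\nu_1-\nu_m$, and $\nu_1'-\nu_n'$ take finitely many values, because changing $c$ shifts all weights by the same vector. Thus $(y_i,\mc V,\mc U)$ lies in a fixed product $F$ of projective spaces and Grassmannians. Compare the coefficients of the powers of $\tau$ in the three claimed identities, and clear denominators. These denominators are products of shifts of the $y_i$ and of the Wronskians of $\mc V$ and $\mc U$, so they are nonzero polynomials at every point of $F$. Hence the identities define a closed subset of $S\times F$. Since $F$ is projective, its image in $S$ is closed. The image is also dense, so it is all of $S$.
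\end{proof}

\end{document}
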